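\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\llangle}{\langle\!\langle}
\newcommand{\rrangle}{\rangle\!\rangle}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diver}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Ricci curvatures of matrix models]{Ricci curvatures of matrix models of diffeomorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
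\noindent
The group of area-preserving diffeomorphisms of a surface has no Ricci curvature in the usual sense, but the unitary groups that approximate it do. Lichtenfelz, Modin and Preston conjectured that in Zeitlin's model on the sphere the Ricci curvature, divided by the dimension, tends to $-\frac12(\frac12+\dots+\frac1\ell)$ on harmonics of degree $\ell$. We first prove this conjecture. We also show that the curvature stays negative up to degrees proportional to the size of the matrices, and that among Sobolev metrics its sign changes exactly at the metric of the surface quasi-geostrophic equation. We then prove that the limit exists on every closed oriented surface, isometrically embedded in a Euclidean space. It equals minus the mean square of the logarithmic rate at which the flow separates two particles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Arnold's estimate of how far ahead the weather can be forecast rests on one number, a typical value of the sectional curvature of the group of area-preserving diffeomorphisms \cite{A}. Individual sections do not supply this number, since their curvatures do not even share a sign. Arnold saw this for the kinetic energy metric on the torus, and Khesin, Lenells, Misio\l ek and Preston \cite{KLMP} found the same for a large family of Sobolev metrics. On a finite-dimensional manifold one would average over all sections through a given direction, that is, pass to the Ricci curvature. On a diffeomorphism group the trace diverges and has to be regularized.

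One regularization keeps the Lie-theoretic structure of the problem. In Zeitlin's model \cite{Z1,Z2}, stream functions become Hermitian $N\times N$ matrices, the Poisson bracket becomes the commutator, and the fluid becomes a geodesic on $SU(N)$. Lichtenfelz, Modin and Preston \cite{LMP} proposed to define the Ricci curvature of two-dimensional hydrodynamics as the limit of
\[
\frac{\Ric}{N^2-1}\qquad\text{as } N\to\infty .
\]
They conjectured that on the round sphere the limit exists and that its eigenvalue on spherical harmonics of degree $\ell$ is
\begin{equation}\label{conj}
-\frac{H_\ell-1}{2},\qquad H_\ell=1+\frac12+\dots+\frac1\ell .
\end{equation}

We address two questions: whether this is true, and what happens on a surface without symmetry.

On the sphere we prove \eqref{conj} with an explicit error bound (Theorem \ref{thm:sphere}). We then show that the Ricci curvature is negative for all degrees $2\le\ell\le cN$, where $c>0$ is an absolute constant (Theorem \ref{thm:range}). We also find the limit for all the Sobolev metrics $\int f\Delta^\sigma f$ on stream functions (Theorem \ref{thm:sobolev}). For $\ell\ge2$ it is negative if and only if $\sigma>\frac12$.

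Our main result concerns an arbitrary closed oriented surface $M$. Its matrix model is built from an isometric embedding $X\colon M\to\R^m$. We prove that the normalized Ricci curvature in the direction of a Hamiltonian field $u$ converges to
\begin{equation}\label{pair}
\mathcal R_X(u)=-\iint_{M\times M}\left(\frac{d}{dt}\Big|_{t=0}\log\big|X(\eta_t(p))-X(\eta_t(q))\big|\right)^2 d\mu(p)\,d\mu(q),
\end{equation}
where $\eta_t$ is the flow of $u$ and $\mu$ is the area measure, normalized to have mass one (Theorem \ref{thm:general}). Thus the square root of minus the mean curvature is a rate of separation of particles, as in Arnold's heuristic argument. The limit is strictly negative unless $u$ is a Killing field, but its value depends on the embedding. The theorem also holds for Hamiltonian diffeomorphisms of compact prequantizable K\"ahler manifolds of any dimension.

Our choice of Sobolev metrics follows \cite[Section 7.3]{KLMP}. There the inertia operator is an arbitrary function of the Laplacian and Arnold's curvature formula is evaluated on its eigenfunctions. The terms $\ad^\ast_uu$ then drop out, and the curvature is expressed by eigenvalues and Poisson brackets. We sum Arnold's formula over a whole eigenbasis, which turns the Ricci curvature into a difference of two Hilbert--Schmidt norms. On the sphere the negative one can be found exactly. In general we regard matrices as functions on $M\times M$, where the matrix Laplacian is approximately multiplication by $\hbar^{-2}|X(p)-X(q)|^2$. This function vanishes on the diagonal, and the main difficulty is to control its inverse there. For that we need a uniform spectral gap, which is proved in the Appendix.

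\section{Preliminaries: matrix models and their curvature}

\subsection{The metrics}
Fix $N\ge2$ and $\hbar>0$. For $N\times N$ matrices we write
\[
\tau(a)=\frac1N\tr a,\qquad (a,b)=\tau(a^*b),\qquad \|a\|^2=(a,a),\qquad \{a,b\}_\hbar=\frac i\hbar[a,b].
\]
The traceless Hermitian matrices with this bracket form a Lie algebra $\g_N\cong\mathfrak{su}(N)$, on which $(\cdot,\cdot)$ is an invariant inner product. We put $\ad_a=\{a,\cdot\}_\hbar$.

Hermitian matrices $\hat X_1,\dots,\hat X_m$ determine skew-adjoint derivations and a \emph{matrix Laplacian} \cite{HY,AHH},
\begin{equation}\label{lap}
\partial_\alpha=\{\hat X_\alpha,\cdot\}_\hbar,\qquad
\Delta_N=-\sum_\alpha\partial_\alpha^2=\hbar^{-2}\sum_\alpha[\hat X_\alpha,[\hat X_\alpha,\cdot\,]] .
\end{equation}
When $\Delta_N$ is positive-definite on $\g_N$, we give $SU(N)$ the right-invariant metric determined by
\begin{equation}\label{metric}
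\llangle a,b\rrangle=(\Lambda a,b),\qquad \Lambda=\Delta_N^\sigma,\quad\sigma\in\R .
\end{equation}
The case $\sigma=1$ models the Euler equations. The case $\sigma=\frac12$ models the surface quasi-geostrophic equation \cite{W}, and $\sigma=2$ corresponds to the $\dot H^1$ metric of \cite[Section 7.3]{KLMP}.

\begin{example}[\textit{Zeitlin's model on the sphere}]\label{ex:zeitlin}\upshape
Let $S_1,S_2,S_3$ be the spin matrices of the $N$-dimensional irreducible representation of $SU(2)$. Set
\[
\hbar=\frac{2}{\sqrt{N^2-1}},\qquad \hat X_\alpha=\hbar S_\alpha,\qquad\text{so that}\quad \sum_\alpha\hat X_\alpha^2=I .
\]
Under conjugation by $SU(2)$ the Hermitian matrices split into inequivalent, absolutely irreducible subspaces $V_0\oplus\dots\oplus V_{N-1}$, with $V_0=\R I$. The space $V_\ell$ has dimension $d_\ell=2\ell+1$, and $\Delta_N$ acts on it by $\lambda_\ell=\ell(\ell+1)$; see \cite{HY}.
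\end{example}

\subsection{The Ricci tensor}
Arnold's formula, in the form used in \cite[Section 5]{KLMP}, reads
\begin{equation}\label{arnold}
\begin{split}
\llangle R(x,y)y,x\rrangle={}&\tfrac14\llangle\ad^\ast_xy+\ad^\ast_yx,\ad^\ast_xy+\ad^\ast_yx\rrangle-\llangle\ad^\ast_xx,\ad^\ast_yy\rrangle\\
&-\tfrac34\llangle\ad_xy,\ad_xy\rrangle+\tfrac12\llangle\ad_xy,\ad^\ast_yx-\ad^\ast_xy\rrangle ,
\end{split}
\end{equation}
where $\ad^\ast_x$ is the adjoint of $\ad_x$ in the metric \eqref{metric}. Its trace can be written as follows; compare \cite{Mi,LMP}. The Hilbert--Schmidt norms are those of operators on $\g_N$ with the inner product $(\cdot,\cdot)$.

\begin{lemma}\label{lem:ric}
We have $\Ric=\Ric^+-\Ric^-$, where
\begin{align*}
\Ric^+(x,x)&=\tfrac14\big\|\Lambda^{-1/2}\,\ad_{\Lambda x}\,\Lambda^{-1/2}\big\|_\HS^2,\\
\Ric^-(x,x)&=\tfrac14\big\|\Lambda^{-1/2}\,[\ad_x,\Lambda]\,\Lambda^{-1/2}\big\|_\HS^2 .
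\end{align*}
\end{lemma}

\begin{proof}
Put $D=\ad_x$ and $K=\Lambda^{-1}\ad_{\Lambda x}$. By invariance of $(\cdot,\cdot)$ we have
\[
\ad_x^\ast=D^\ast=-\Lambda^{-1}D\Lambda,\qquad \ad_y^\ast x=Ky,\qquad K^\ast=-K .
\]
In particular $\ad_y^\ast y=0$ for every eigenvector $y$ of $\Lambda$. Sum \eqref{arnold} over a $\llangle\cdot,\cdot\rrangle$-orthonormal basis of such eigenvectors. Let $\langle\cdot,\cdot\rangle$ and $|\cdot|$ denote the Hilbert--Schmidt product and norm defined by the metric \eqref{metric}. Since $\langle D^\ast,K\rangle=-\langle D,K\rangle$, the sum is
\[
\tfrac14|D^\ast+K|^2-\tfrac34|D|^2+\tfrac12\langle D,K-D^\ast\rangle=\tfrac14|K|^2-\tfrac14|D+D^\ast|^2 .
\]
Finally, $D+D^\ast=-\Lambda^{-1}[D,\Lambda]$, and $|E|=\|\Lambda^{1/2}E\Lambda^{-1/2}\|_\HS$ for every operator $E$.
\end{proof}

When $\sigma=1$, the positive part comes from the vorticity $\Lambda x$ and the negative part from the strain.

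\section{The sign of the Ricci curvature: previous results}\label{sec:previous}

For the kinetic energy metric, every direction that is not a Killing field lies in some section of negative curvature; see Rouchon \cite{R} and \cite[Section 5]{KLMP}. This says nothing about averages. Lukatskii \cite{Lu} defined a Ricci curvature on the flat torus as a normalized sum of sectional curvatures over Fourier modes, using the bracket of the diffeomorphism group itself.

For Zeitlin's model, Modin and Perrot \cite{MP} proved that the curvature of a fixed section converges as $N\to\infty$. This does not determine the Ricci curvature, since most of the $N^2-1$ basis vectors have degree comparable to $N$.

The work closest to ours is \cite{LMP}, which concerns Example \ref{ex:zeitlin} with $\sigma=1$. Its authors showed that the Ricci tensor is a scalar $r_\ell=r_\ell^+-r_\ell^-$ on each $V_\ell$ and expressed $r_\ell^\pm$ through Wigner $6j$ symbols. They arrived at \eqref{conj} from numerical evidence and conjectured identities for these symbols. The decomposition \eqref{rpm} below and the prediction \eqref{conj} are theirs. The sum rules \eqref{green} and \eqref{moment} are of the type they conjectured, and we prove them without using $6j$ symbols.

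Ishida and Suri \cite{IS} have since studied Ricci curvature on the flat torus through Zeitlin's quantization. We know of no earlier result for surfaces without symmetry.

\section{The sign of the Ricci curvature: the sphere}\label{sec:sphere}

In this section we work with Example \ref{ex:zeitlin}. Sums over $e\in V_j$ run over a fixed $(\cdot,\cdot)$-orthonormal basis of $V_j$. Define
\[
W_{jk\ell}=\sum_{e\in V_j,\ g\in V_k,\ f\in V_\ell}(\{e,f\}_\hbar,g)^2 .
\]
These numbers are symmetric in the three indices. By the Clebsch--Gordan rule they vanish unless $|j-k|\le\ell\le j+k$.

By Schur's lemma the spaces $V_\ell$ are orthogonal for the forms $\Ric^\pm$, and $\Ric^\pm=r_\ell^\pm\llangle\cdot,\cdot\rrangle$ on $V_\ell$. Averaging Lemma \ref{lem:ric} over a basis of $V_\ell$ gives
\begin{equation}\label{rpm}
r_\ell^+=\frac{\lambda_\ell^\sigma}{4d_\ell}\sum_{j,k=1}^{N-1}\frac{W_{jk\ell}}{\lambda_j^\sigma\lambda_k^\sigma},\qquad
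r_\ell^-=\frac{1}{4d_\ell\lambda_\ell^\sigma}\sum_{j,k=1}^{N-1}W_{jk\ell}\frac{(\lambda_j^\sigma-\lambda_k^\sigma)^2}{\lambda_j^\sigma\lambda_k^\sigma}.
\end{equation}
We write $r_\ell=r_\ell^+-r_\ell^-$ and $\tilde r_\ell=r_\ell/(N^2-1)$.

\subsection{Sum rules}
For $0\le j\le N-1$ consider the map
\[
\Phi_j(y)=\frac1{d_j}\sum_{e\in V_j}eye .
\]
It commutes with $SU(2)$, so it acts on $V_\ell$ by the scalar
\[
\phi_{j\ell}=\frac{1}{d_jd_\ell}\sum_{e\in V_j,\ f\in V_\ell}\tau(efef)=\phi_{\ell j}.
\]
The matrix $\sum_{e\in V_j}e^2$ is invariant and therefore equals $d_jI$. Hence $\phi_{j0}=1$, and $|\tau(efef)|\le\tau(e^2f^2)$ gives $|\phi_{j\ell}|\le1$. Moreover $\Phi_1(y)=\sum_\alpha\hat X_\alpha y\hat X_\alpha=y-\frac{\hbar^2}2\Delta_Ny$, so
\begin{equation}\label{phi1}
\phi_{j1}=1-\frac{\hbar^2\lambda_j}{2}=1-\frac{2\lambda_j}{N^2-1}.
\end{equation}
We also have
\begin{equation}\label{complete}
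\sum_{j=0}^{N-1}d_j\phi_{j\ell}=N^2\delta_{\ell0},\qquad \sum_{j=0}^{N-1}d_j\phi_{j\ell}^2=\frac{N^2}{d_\ell}.
\end{equation}
The first identity holds because $\sum_jd_j\Phi_j(y)=N^2\tau(y)I$. The second computes the trace of $\Phi_\ell^2$, using that the map $y\mapsto ayb$ has trace $\tr a\tr b$.

Finally, $\|[e,f]\|^2=2\tau(e^2f^2)-2\tau(efef)$, and so
\begin{equation}\label{mass}
\sum_kW_{jk\ell}=d_jd_\ell\,c_{j\ell},\qquad\text{where}\quad c_{j\ell}=\frac{N^2-1}{2}(1-\phi_{j\ell})\in[0,N^2-1].
\end{equation}

\begin{lemma}\label{lem:green}
For $1\le\ell\le N-1$ we have
\begin{equation}\label{green}
\sum_{j=1}^{N-1}\frac{d_j\,c_{j\ell}}{\lambda_j}=(N^2-1)H_\ell .
\end{equation}
If $\ell\le N/2$, then $c_{j\ell}\le\lambda_j\lambda_\ell$ for all $j$.
\end{lemma}

\begin{proof}
We begin with a three-term recurrence. It is the classical one for Racah polynomials, and we derive it to fix the constants. Let $0\le\ell\le N-1$. In
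\[
d_\ell\Phi_1\Phi_\ell(y)=\sum_{\alpha,\ f\in V_\ell}(\hat X_\alpha f)\,y\,(\hat X_\alpha f)^*
\]
expand $\hat X_\alpha f$ in the bases of the spaces $V_k$. The result is $\sum_{g,g'}Q_{gg'}\,gyg'$, where $Q$ is the matrix of an operator commuting with $SU(2)$. By Schur's lemma,
\begin{equation}\label{product}
d_\ell\Phi_1\Phi_\ell=\sum_kq_{\ell k}\Phi_k,\qquad q_{\ell k}=\sum_{\alpha,\ f\in V_\ell,\ g\in V_k}|\tau(g\hat X_\alpha f)|^2 .
\end{equation}
Here $q_{\ell k}=q_{k\ell}$, and $q_{\ell k}=0$ if $|k-\ell|>1$. Evaluating \eqref{product} at $I$ gives $\sum_kq_{\ell k}=d_\ell$.

By the Clebsch--Gordan rule, every invariant trilinear form on $V_1\times V_\ell\times V_\ell$ is a multiple of $(a,f,g)\mapsto\tau(g[a,f])$. It is therefore antisymmetric in $f$ and $g$. Thus $\tau(g\hat X_\alpha f)=\frac12\tau(g[\hat X_\alpha,f])$ for $f,g\in V_\ell$, and
\[
q_{\ell\ell}=\frac{\hbar^2d_\ell\lambda_\ell}{4}=\frac{d_\ell\lambda_\ell}{N^2-1}.
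\]
The relation $q_{\ell-1,\ell}+q_{\ell,\ell+1}=d_\ell-q_{\ell\ell}$, with $q_{-1,0}=0$, now gives by induction
\[
q_{\ell-1,\ell}=\frac{\ell(N^2-\ell^2)}{N^2-1}.
\]
Apply \eqref{product} to $V_j$ and use \eqref{phi1} to get
\[
\sum_kq_{\ell k}(\phi_{j\ell}-\phi_{jk})=\frac{2\lambda_j}{N^2-1}\,d_\ell\,\phi_{j\ell}.
\]
Summing these equations over the degrees less than $\ell$, we obtain
\begin{equation}\label{rec}
\ell(N^2-\ell^2)(\phi_{j,\ell-1}-\phi_{j\ell})=2\lambda_j\sum_{k=0}^{\ell-1}d_k\phi_{jk},\qquad 1\le\ell\le N-1 .
\end{equation}

Put $h_\ell=\sum_{j\ge1}d_j(1-\phi_{j\ell})/\lambda_j$, so that $h_0=0$. Multiply \eqref{rec} by $d_j/\lambda_j$ and sum over $j\ge1$. By \eqref{complete},
\[
\ell(N^2-\ell^2)(h_\ell-h_{\ell-1})=2\sum_{k=0}^{\ell-1}d_k(N^2\delta_{k0}-1)=2(N^2-\ell^2).
\]
Hence $h_\ell=2H_\ell$, which is \eqref{green}.

Since $|\phi_{jk}|\le1$, equation \eqref{rec} also gives
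\[
1-\phi_{j\ell}\le\sum_{k=1}^\ell\frac{2k\lambda_j}{N^2-k^2}\le\frac{\lambda_j\lambda_\ell}{N^2-\ell^2}.
\]
This implies the last assertion.
\end{proof}

\begin{lemma}\label{lem:moment}
For $1\le j,\ell\le N-1$ we have
\begin{equation}\label{moment}
\sum_k(\lambda_k-\lambda_j)W_{jk\ell}=d_jd_\ell\lambda_\ell\,(c_{j\ell}-\lambda_j).
\end{equation}
\end{lemma}

\begin{proof}
Write $e'=\partial_\alpha e$ and $f'=\partial_\alpha f$. An unlabelled sum runs over $\alpha$, $e\in V_j$ and $f\in V_\ell$. By the Leibniz rule,
\[
\sum_k\lambda_kW_{jk\ell}=\sum\big\|\{e',f\}_\hbar+\{e,f'\}_\hbar\big\|^2 .
\]
Since $\sum_{\alpha,e}e'\otimes e'=\lambda_j\sum_ee\otimes e$, and likewise for $f$, this becomes
\begin{equation}\label{cross}
\sum_k\lambda_kW_{jk\ell}=(\lambda_j+\lambda_\ell)\,d_jd_\ell c_{j\ell}-\frac{2}{\hbar^2}\sum\tau\big([e',f][e,f']\big).
\end{equation}
We have
\[
\tau\big([e',f][e,f']\big)=\tau(e'fef')+\tau(efe'f')-\tau(ee'ff')-\tau(e'ef'f).
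\]
Because $\partial_\alpha$ is skew-adjoint on $V_j$, we have $\sum_ee'\otimes e=-\sum_ee\otimes e'$. So the first two terms cancel in the sum. For the same reason, and by \eqref{phi1},
\begin{align*}
\sum_eee'=-\sum_ee'e&=\frac12\sum_e[e,e']=-\frac{i}{2\hbar}\sum_e[e,[e,\hat X_\alpha]]\\
&=-\frac{i}{\hbar}\,d_j(1-\phi_{j1})\hat X_\alpha=-\frac{i\hbar}{2}\,d_j\lambda_j\hat X_\alpha .
\end{align*}
The same holds for $f$. Using $\sum_\alpha\hat X_\alpha^2=I$, we find
\[
\sum\tau\big([e',f][e,f']\big)=\tfrac12\hbar^2d_jd_\ell\lambda_j\lambda_\ell .
\]
Substituting in \eqref{cross} and using \eqref{mass} gives \eqref{moment}.
\end{proof}

\subsection{The kinetic energy metric: the Euler equations}

\begin{theorem}\label{thm:sphere}
Let $\sigma=1$. For $1\le\ell\le N-1$ we have
\[
r_\ell^-=\frac{N^2-1}{2}\,(H_\ell-1).
\]
If $\ell\le N/2$, then $0<r_\ell^+\le\frac12\lambda_\ell^2H_N$. In particular, for each fixed $\ell$,
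\[
\lim_{N\to\infty}\tilde r_\ell=-\frac{H_\ell-1}{2}.
\]
\end{theorem}

\begin{proof}
Write
\[
\frac{(\lambda_j-\lambda_k)^2}{\lambda_j\lambda_k}=\frac{\lambda_k-\lambda_j}{\lambda_j}+\frac{\lambda_j-\lambda_k}{\lambda_k}.
\]
By the symmetry of $W$, \eqref{rpm} and \eqref{moment},
\begin{equation}\label{rminus}
r_\ell^-=\frac{1}{2d_\ell\lambda_\ell}\sum_{j,k}\frac{\lambda_k-\lambda_j}{\lambda_j}W_{jk\ell}
=\frac12\sum_{j=1}^{N-1}\frac{d_jc_{j\ell}}{\lambda_j}-\frac{N^2-1}{2}.
\end{equation}
The first assertion now follows from \eqref{green}.

Next, $r_\ell^+>0$ because $\g_N$ has trivial centre. From $2/(\lambda_j\lambda_k)\le\lambda_j^{-2}+\lambda_k^{-2}$ and Lemma \ref{lem:green} we get
\[
r_\ell^+\le\frac{\lambda_\ell}{4}\sum_{j=1}^{N-1}\frac{d_jc_{j\ell}}{\lambda_j^2}
\le\frac{\lambda_\ell^2}{4}\sum_{j=1}^{N-1}\Big(\frac1j+\frac1{j+1}\Big)\le\frac{\lambda_\ell^2H_N}{2}. \qedhere
\]
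\end{proof}

This bound gives negative curvature only up to degrees of about $\sqrt N$. Beyond that range the two parts nearly cancel and must be estimated together.

\begin{theorem}\label{thm:range}
Let $\sigma=1$. There is an absolute constant $c>0$ such that $r_\ell<0$ whenever $2\le\ell\le cN$. On the other hand, $r_1>0$ and $r_{N-1}>0$ for every $N$.
\end{theorem}

\begin{proof}
We have $r_1^-=0$, so $r_1>0$. If $\ell=N-1$, then $|\lambda_j-\lambda_k|<\lambda_\ell$ in \eqref{rpm}, so $r_{N-1}>0$.

For the first assertion, use $\frac1{\lambda_j\lambda_k}=\frac1{\lambda_j+\lambda_k}\big(\frac1{\lambda_j}+\frac1{\lambda_k}\big)$ in $r_\ell^+$. Together with \eqref{mass} and \eqref{rminus} this gives
\[
r_\ell=\frac{N^2-1}{2}-\frac1{2d_\ell}\sum_{j,k}\frac{W_{jk\ell}}{\lambda_j}\,\theta_{jk},\qquad \theta_{jk}=1-\frac{\lambda_\ell}{\lambda_j+\lambda_k}.
\]
If $j\le\ell$ and $W_{jk\ell}\ne0$, then $k\ge\ell-j$, and hence
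\[
\lambda_j+\lambda_k\ge\lambda_\ell-2j(\ell-j)\ge\lambda_\ell/2 .
\]
In this case $\theta_{jk}\ge-4j/(\ell+1)$. Since $jd_j/\lambda_j\le2$ and $c_{j\ell}\le N^2-1$, these terms contribute at most $4(N^2-1)$ to $r_\ell$.

If $j>\ell$, then $\theta_{jk}\ge0$, and if $j\ge2\ell$, then $\theta_{jk}\ge\frac12$. So for every integer $J$ with $2\ell\le J<N$,
\[
\tilde r_\ell\le\frac92-\frac18\sum_{j=J}^{N-1}\frac{d_j}{\lambda_j}(1-\phi_{j\ell}).
\]
Now $d_j/\lambda_j\ge2\log\frac{j+1}{j}$ and $d_j/\lambda_j^2=j^{-2}-(j+1)^{-2}$. The Cauchy--Schwarz inequality and \eqref{complete} therefore give
\[
\tilde r_\ell\le\frac92-\frac14\log\frac NJ+\frac{N}{8J\sqrt{d_\ell}} .
\]
Take $J=\lceil\max(2\ell,N/\sqrt\ell)\rceil$. The last term is then at most $\frac18$, and
\[
\frac NJ\ge\frac12\min\Big(\frac N{2\ell},\sqrt\ell\Big).
\]
Hence there are absolute constants $\ell_0$ and $c_0>0$ such that $J<N$ and $r_\ell<0$ whenever $\ell_0\le\ell\le c_0N$.

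By Theorem \ref{thm:sphere} there is an $N_0$ such that $r_\ell<0$ for $2\le\ell<\ell_0$ and $N\ge N_0$. The constant $c=\min(c_0,1/N_0)$ has the required property.
\end{proof}

\subsection{Sobolev metrics: the surface quasi-geostrophic threshold}

\begin{theorem}\label{thm:sobolev}
For every $\sigma\in\R$ and $\ell\ge1$ the metric \eqref{metric} satisfies
\[
\lim_{N\to\infty}\tilde r_\ell=
\begin{cases}
-\frac12\,\sigma^2\lambda_\ell^{1-\sigma}(H_\ell-1) & \text{if }\sigma>\frac12,\\[3pt]
\frac18\,\lambda_\ell^{1/2}(H_\ell+1) & \text{if }\sigma=\frac12,\\[3pt]
+\infty & \text{if }\sigma<\frac12 .
\end{cases}
\]
\end{theorem}

\begin{proof}
Only terms with $|j-k|\le\ell$ occur in \eqref{rpm}. For fixed $J$, those with $j\le J$ are bounded independently of $N$, because $W_{jk\ell}\le d_jd_\ell\lambda_j\lambda_\ell$ when $N\ge2\ell$. For those with $j>J$, the number $t=\log(\lambda_j/\lambda_k)$ tends to zero uniformly as $J\to\infty$.

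The weight in $r_\ell^-$ equals $4\sinh^2(\sigma t/2)$, and its ratio to the weight for $\sigma=1$ tends to $\sigma^2$ as $t\to0$. Theorem \ref{thm:sphere} therefore implies
\[
\frac{r_\ell^-}{N^2-1}\longrightarrow\tfrac12\,\sigma^2\lambda_\ell^{1-\sigma}(H_\ell-1).
\]

In the same way, $r_\ell^+/(N^2-1)$ has the same limit as $\frac14\lambda_\ell^\sigma E_N$, if the latter has one, where
\[
E_N=\frac1{N^2-1}\sum_{j=1}^{N-1}\frac{d_jc_{j\ell}}{\lambda_j^{2\sigma}} .
\]
If $\sigma>\frac12$, then $c_{j\ell}\le\lambda_j\lambda_\ell$ gives $E_N\to0$. If $\sigma=\frac12$, then $E_N=H_\ell$ by \eqref{green}. If $\sigma<\frac12$, then discarding the terms with $j\le J$ and using \eqref{green} gives $\liminf E_N\ge\lambda_J^{1-2\sigma}H_\ell$ for every $J$. The three cases of the theorem follow.
\end{proof}

\section{The sign of the Ricci curvature: general surfaces}\label{sec:general}

\subsection{The Berezin--Toeplitz model}
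Let $(M,\omega)$ be a compact connected K\"ahler manifold of complex dimension $n\ge1$. Suppose that it carries a holomorphic Hermitian line bundle $L$ with curvature $-i\omega$. Every closed connected oriented Riemannian surface is of this type once its metric is rescaled so that the area lies in $2\pi\mathbb Z$. Let $\mu$ be the volume measure, normalized to have mass one. The Hamiltonian field of $f$ is defined by $\iota_{u_f}\omega=-df$, and $\{f,g\}=u_f(g)$.

For a large integer $\nu$ put $\hbar=1/\nu$. Let $\mathcal H\subset L^2(M,L^\nu;\mu)$ be the space of holomorphic sections, $N$ its dimension and $\Pi$ the orthogonal projection onto it. The Toeplitz operator of a function $f$ is $T(f)=\Pi f\Pi$. The symbol $O(\hbar^a)$ denotes a bound in operator norm, whose constant may depend on the fixed smooth functions involved.

We use the following standard facts; see \cite{BMS,S,Ze,MM}.
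\begin{enumerate}
\item[(T1)] For smooth $f$ and $g$, the operator norm of $T(f)$ is at most $\sup|f|$, and $T(f)T(g)=T(fg)+O(\hbar)$.
\item[(T2)] For smooth $f$ and $g$ there is a smooth $h$ such that
\[
\{T(f),T(g)\}_\hbar=T(\{f,g\})+\hbar T(h)+O(\hbar^2).
\]
\item[(T3)] The number $N\hbar^n$ has a positive limit. If $(s_a)$ is an orthonormal basis of $\mathcal H$, then $N^{-1}\sum_a|s_a|^2\to1$ uniformly on $M$. In particular $\tau(T(f))\to\int f\,d\mu$.
\item[(T4)] For large $\nu$, every smooth section satisfies $\|s-\Pi s\|_{L^2}^2\le C\hbar\|\bar\partial s\|_{L^2}^2$.
\end{enumerate}

Fix a smooth embedding $X\colon M\to\R^m$, and define $\Delta_N$ by \eqref{lap} with $\hat X_\alpha=T(X_\alpha)$. We take $\sigma=1$ in \eqref{metric} and identify $T(f)$ with its traceless part whenever it is used as a tangent vector. By (T1)--(T3),
\[
\llangle T(f),T(f)\rrangle\longrightarrow\int_M|dX(u_f)|^2\,d\mu .
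\]
So if $X$ is isometric, which Nash's theorem allows us to arrange, the model approximates the kinetic energy metric on the group of Hamiltonian diffeomorphisms.

\begin{theorem}\label{thm:general}
For all large $\nu$ the operator $\Delta_N$ is positive-definite on $\g_N$. For every smooth real function $f$ on $M$,
\[
\lim_{\nu\to\infty}\frac{\Ric(T(f),T(f))}{N^2-1}=\mathcal R_X(u_f),
\]
where $\mathcal R_X$ is given by \eqref{pair}.
\end{theorem}

\subsection{Matrices as functions of two particles}
The Schwartz kernel $Y(p,q)$ of an endomorphism $Y$ of $\mathcal H$ is a holomorphic section of $L^\nu\boxtimes\bar L^\nu$ over the K\"ahler manifold $M\times\bar M$. Every holomorphic section arises in this way, and
\[
\iint|Y(p,q)|^2\,d\mu\,d\mu=N\|Y\|^2 .
\]
We denote Toeplitz operators on $M\times\bar M$ by $\TT$. They act on matrices and also satisfy (T1) and (T3), with $N^2$ in place of $N$.

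Left and right multiplication by $T(g)$ are the Toeplitz operators of $g(p)$ and $g(q)$ respectively. Hence
\begin{equation}\label{comm}
[T(g),\cdot\,]=\TT(\delta g),\qquad \delta g(p,q)=g(p)-g(q).
\end{equation}
In particular,
\begin{equation}\label{B}
B:=\hbar^2\Delta_N=\TT(\rho)+O(\hbar),\qquad \rho(p,q)=|X(p)-X(q)|^2 .
\end{equation}
The error in \eqref{B} is much larger than the lowest eigenvalues of $B$, so these require a separate argument. The following statement is proved in the Appendix.

\begin{proposition}\label{prop:gap}
There is a constant $c>0$ such that $(\Delta_NY,Y)\ge c\|Y\|^2$ for all large $\nu$ and all traceless $Y$.
\end{proposition}

\begin{lemma}\label{lem:lip}
Let $g$ be smooth and let $Z=T(g)+O(\hbar)$. Then $\|[Z,Y]\|\le C\|B^{1/2}Y\|$ for all large $\nu$ and all traceless $Y$.
\end{lemma}

\begin{proof}
Write $g=G\circ X$ with $G$ smooth on $\R^m$. Then
\begin{equation}\label{hadamard}
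\delta g=\sum_\alpha a_\alpha\,\delta X_\alpha,\qquad a_\alpha(p,q)=\int_0^1\frac{\partial G}{\partial x_\alpha}\big(tX(p)+(1-t)X(q)\big)\,dt .
\end{equation}
By \eqref{comm} and (T1), we have $[Z,\cdot\,]=\sum_\alpha\TT(a_\alpha)[\hat X_\alpha,\cdot\,]+O(\hbar)$. Therefore
\[
\|[Z,Y]\|\le C\|B^{1/2}Y\|+C\hbar\|Y\|.
\]
Proposition \ref{prop:gap} bounds the second term by a multiple of the first.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The first assertion is Proposition \ref{prop:gap}. Hilbert--Schmidt norms on $\g_N$ may be computed on its complexification, the space of traceless matrices.

Let $\beta_a>0$ be the eigenvalues of $B$ on this space, and let $M_\varepsilon$ be the number of them below $\varepsilon$. By \eqref{B}, (T1) and (T3),
\[
N^{-2}\Tr\chi(B)\longrightarrow\iint\chi(\rho)\,d\mu\,d\mu
\]
for every polynomial $\chi$. Since $B$ is uniformly bounded, the same holds for continuous $\chi$. The function $\rho$ vanishes only on the diagonal, so
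\begin{equation}\label{few}
\lim_{\varepsilon\to0}\ \limsup_{\nu\to\infty}\ N^{-2}M_\varepsilon=0 .
\end{equation}

\emph{The positive part.} Applying (T2) twice shows that $w=\Delta_NT(f)$ equals $T(g)+O(\hbar)$, where $g=-\sum_\alpha\{X_\alpha,\{X_\alpha,f\}\}$. By Lemma \ref{lem:lip}, the operators $\ad_w\Delta_N^{-1/2}$ are uniformly bounded. Lemma \ref{lem:ric} and Proposition \ref{prop:gap} then give
\[
\Ric^+(T(f),T(f))\le C\sum_a\frac{\hbar^2}{\beta_a}\le C\Big(\frac{M_\varepsilon}{c}+\frac{\hbar^2N^2}{\varepsilon}\Big).
\]
By \eqref{few} this is $o(N^2)$.

\emph{The negative part.} Put $D=\{T(f),\cdot\}_\hbar$ and $\dot B=[D,B]$. By Lemma \ref{lem:ric},
\[
\Ric^-(T(f),T(f))=\tfrac14\|\Sigma\|_\HS^2,\qquad \Sigma=B^{-1/2}\dot BB^{-1/2}.
\]
By (T2), the Hermitian matrices $Z_\alpha=D\hat X_\alpha$ equal $T(\{f,X_\alpha\})+O(\hbar)$. Since $D$ is a derivation,
\begin{equation}\label{Bdot}
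\dot BY=\sum_\alpha\big([Z_\alpha,[\hat X_\alpha,Y]]+[\hat X_\alpha,[Z_\alpha,Y]]\big).
\end{equation}
This identity has two consequences. First, $\dot B$ is self-adjoint and annihilates $I$, and Lemma \ref{lem:lip} gives
\[
|(\dot BY,Y')|\le C\|B^{1/2}Y\|\,\|B^{1/2}Y'\|.
\]
So the operator norm of $\Sigma$ is bounded uniformly in $\nu$. Second, by \eqref{comm} and (T1),
\[
\dot B=\TT(\dot\rho)+O(\hbar),\qquad \dot\rho=2\sum_\alpha\delta X_\alpha\,\delta\{f,X_\alpha\}.
\]
The function $\dot\rho$ is the derivative of $\rho$ when both points move along $u_f$. By \eqref{hadamard} it satisfies $|\dot\rho|\le C\rho$.

Let $\psi(t)=1/\max(t,\varepsilon)$. Approximating $\psi$ uniformly by polynomials, as above, we get
\begin{equation}\label{szego}
N^{-2}\Tr\big(\psi(B)\dot B\,\psi(B)\dot B\big)\longrightarrow\iint\psi(\rho)^2\dot\rho^2\,d\mu\,d\mu .
\end{equation}
In an eigenbasis of $B$ the trace equals $\sum_{a,b}\gamma_a\gamma_b|\Sigma_{ab}|^2$. Here $\gamma_a=\beta_a\psi(\beta_a)$ lies in $[0,1]$, and $\gamma_a=1$ unless $\beta_a<\varepsilon$. Each row and each column of $\Sigma$ has uniformly bounded Euclidean norm. Therefore
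\[
0\le\|\Sigma\|_\HS^2-\Tr\big(\psi(B)\dot B\,\psi(B)\dot B\big)\le CM_\varepsilon .
\]
Let $\nu\to\infty$ and then $\varepsilon\to0$. By \eqref{few}, \eqref{szego} and dominated convergence,
\[
\frac{\Ric^-(T(f),T(f))}{N^2}\longrightarrow\iint\Big(\frac{\dot\rho}{2\rho}\Big)^2d\mu\,d\mu=-\mathcal R_X(u_f). \qedhere
\]
\end{proof}

\subsection{Consequences and examples}

\begin{corollary}
Suppose that $X$ is isometric. If $u_f$ is not a Killing field, then $\mathcal R_X(u_f)<0$, and $\Ric(T(f),T(f))<0$ for all large $\nu$. On a surface of positive genus this applies to every nonconstant $f$.
\end{corollary}

\begin{proof}
If $\mathcal R_X(u_f)=0$, then $\dot\rho\equiv0$. The flow then preserves all Euclidean distances between points of $X(M)$, hence the lengths of all curves, so $u_f$ is a Killing field. A Hamiltonian field on a closed surface has a zero. All zeros of a nonzero Killing field on a surface are isolated and have index $+1$, so in that case $M$ is a sphere.
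\end{proof}

\begin{example}[\textit{The harmonic numbers again}]\upshape
Let $M$ be the unit sphere in $\R^3$. For $p,q\in M$ put $t=p\cdot q=\cos\theta$. Then
\[
\frac{\dot\rho}{2\rho}=\frac12\cot(\theta/2)\,\dot\theta .
\]
Up to sign, $\dot\theta$ is the difference of the derivatives of $f$ at $p$ and at $q$ in the direction normal to the great circle through these points.

Average over an orthonormal basis of harmonics of degree $\ell$. By the addition theorem the mean of $\dot\theta^2$ is $2P_\ell'(1)-2P_\ell'(t)$, where $P_\ell$ is the Legendre polynomial. Integrating by parts and using Legendre's equation, we find for $f$ of degree $\ell$ and unit $L^2(\mu)$ norm
\begin{align*}
-\mathcal R_X(u_f)&=\frac14\int_{-1}^1\frac{1+t}{1-t}\big(P_\ell'(1)-P_\ell'(t)\big)\,dt\\
&=\frac{\lambda_\ell}{4}\int_{-1}^1\frac{t-P_\ell(t)}{1-t}\,dt=\lambda_\ell\,\frac{H_\ell-1}{2}.
\end{align*}
Since $\int|u_f|^2d\mu=\lambda_\ell$, this agrees with Theorem \ref{thm:sphere}, which was proved independently.
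\end{example}

\begin{example}[\textit{Dependence on the embedding}]\upshape
The map $X=(\cos x_1,\sin x_1,x_2,x_3)$ embeds the unit sphere isometrically in $\R^4$. The images of $(\pm1,0,0)$ are at distance $2\sin1$, and those of $(0,\pm1,0)$ are at distance $2$. So the rotation field $u$ about the $x_3$-axis has $\mathcal R_X(u)<0$, although its curvature is zero for the standard embedding.

Both models approximate the same metric on the same diffeomorphism group. Thus the value of the limit is not an invariant of the Riemannian surface, even though its sign in non-Killing directions is.
\end{example}

\appendix
\section{The spectral gap of the matrix Laplacian}

Here we prove Proposition \ref{prop:gap}. A spectral gap for a different quantum Laplacian, defined by the Berezin transform, was obtained in \cite{IKPS}.

We first need a weak form of (T2) that is uniform in one of the two functions. It rests on the standard comparison between Toeplitz and Kostant--Souriau operators; see \cite{T,CP}.

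\begin{lemma}\label{lem:rough}
For every smooth real function $f$ there is a constant $C$ such that, for all large $\nu$ and all smooth $g$,
\[
\|T(g)\|\le C\|g\|_{L^2},\qquad \big\|T(\{f,g\})-\{T(f),T(g)\}_\hbar\big\|\le C\|g\|_{L^2}.
\]
\end{lemma}

\begin{proof}
By (T3), the operators $g\Pi$ and $\Pi g$ on $L^2(M,L^\nu)$ have Hilbert--Schmidt norm at most $\sqrt{2N}\,\|g\|_{L^2}$. This gives the first estimate.

Let $\nabla$ be the Chern connection and put $P=f-i\hbar\nabla_{u_f}$. This operator is symmetric, and $\frac i\hbar[P,g]=\{f,g\}$. We claim that
\begin{equation}\label{KS}
E:=P\Pi-T(f)=O(\hbar).
\end{equation}

Let $v$ be the $(1,0)$-part of $u_f$ and let $s\in\mathcal H$. Then $\nabla_{u_f}s=\nabla_vs$. For a field $\bar w$ of type $(0,1)$, the curvature identity gives
\[
\nabla_{\bar w}(Ps)=\big(df(\bar w)+\omega(u_f,\bar w)\big)s-i\hbar\nabla_{[\bar w,v]}s=-i\hbar\nabla_{(\bar\partial v)(\bar w)}s .
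\]
The Bochner--Kodaira identity gives $\|\nabla s\|_{L^2}^2\le C\hbar^{-1}\|s\|_{L^2}^2$. Hence $\|\bar\partial Ps\|_{L^2}\le C\hbar^{1/2}\|s\|_{L^2}$, and (T4) implies $(1-\Pi)P\Pi=O(\hbar)$.

Integration by parts against a holomorphic section gives $\Pi\nabla_v\Pi=-T(\diver v)$. So $\Pi P\Pi=T(f)+O(\hbar)$, which proves \eqref{KS}.

It follows that
\[
\Pi[P,g]\Pi=[T(f),T(g)]+E^*g\Pi-\Pi gE .
\]
The last two terms have Hilbert--Schmidt norm at most $C\hbar\sqrt N\,\|g\|_{L^2}$. Multiplying by $i/\hbar$ gives the second estimate.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gap}]
It suffices to consider Hermitian matrices. If the statement fails, then along a sequence $\nu\to\infty$ there are traceless Hermitian $Y$ with $\|Y\|=1$ and $\|\partial_\alpha Y\|\to0$ for all $\alpha$. Put $y(p)=Y(p,p)/N$, so that
\[
\int_M gy\,d\mu=(T(g),Y)
\]
for every real function $g$. In particular $y$ has mean zero. We show that $\|y\|_{L^2}$ tends to zero and is also bounded below.

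\emph{Step 1: $y\to0$ in $L^2$.} By Lemma \ref{lem:rough}, the functions $y$ are bounded in $L^2$, and
\[
\Big|\int_M\{X_\alpha,g\}\,y\,d\mu\Big|\le|(T(g),\partial_\alpha Y)|+C\|g\|_{L^2}\le C\|g\|_{L^2}.
\]
Thus the functions $\{X_\alpha,y\}$ are bounded in $L^2$. Since $X$ is an immersion, the Hamiltonian fields of the $X_\alpha$ span every tangent space. So $y$ is bounded in $H^1$, and hence precompact in $L^2$.

For each fixed $g$, (T2) gives
\[
\int_M\{X_\alpha,g\}\,y\,d\mu=-(T(g),\partial_\alpha Y)+O(\hbar)\longrightarrow0 .
\]
Every $L^2$ limit of $y$ is therefore constant, and it vanishes because it has mean zero.

\emph{Step 2: the kernel is concentrated near the diagonal.} By \eqref{B},
\[
\frac1N\iint\rho\,|Y|^2\,d\mu\,d\mu=(\TT(\rho)Y,Y)\le\hbar^2(\Delta_NY,Y)+C\hbar\le C\hbar .
\]
Since $X$ is an embedding, $\rho$ is bounded below by a positive multiple of $\dist^2$. Hence there is a fixed $R$ such that
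\begin{equation}\label{near}
\iint_{\dist(p,q)\le R\sqrt\hbar}|Y|^2\,d\mu\,d\mu\ge\frac N2 .
\end{equation}

\emph{Step 3: $\|y\|_{L^2}$ is bounded below.} Put $r=2R+3$, and let $U_r$ be the ball of radius $r$ in $\mathbb C^n$. For every $\varepsilon>0$ there is a $C_\varepsilon$ such that every holomorphic function $F$ on $U_{2r}\times U_{2r}$ satisfies
\begin{equation}\label{montel}
\int_{U_r\times U_r}|F|^2\le\varepsilon\int_{U_{2r}\times U_{2r}}|F|^2+C_\varepsilon\int_{U_r}|F(z,\bar z)|^2 .
\end{equation}
Otherwise Montel's theorem would produce a nonzero holomorphic $F$ with $F(z,\bar z)=0$ for $z\in U_r$. This is impossible, because all Taylor coefficients of such an $F$ at the origin vanish.

Choose a maximal $\sqrt\hbar$-separated subset of $M$. Around each of its points choose holomorphic coordinates $z$ in which distances are distorted by a factor of at most $2$. Choose also a holomorphic frame $e$ of $L$ with $\big|\log|e|^2\big|\le C|z|^2$. By compactness, the size of the charts and the constant $C$ can be taken uniform.

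In these coordinates
\[
Y(p,q)=F\big(z(p)/\sqrt\hbar,\ \overline{z(q)}/\sqrt\hbar\big)\,e^\nu(p)\otimes\overline{e^\nu(q)}
\]
with $F$ holomorphic on $U_{2r}\times U_{2r}$. On the corresponding region, $|e^\nu|$ is bounded above and below by positive constants depending on $r$ but not on $\nu$.

The sets corresponding to $U_r\times U_r$ cover the domain of integration in \eqref{near}. The sets corresponding to $U_{2r}$ overlap with multiplicity bounded independently of $\nu$. Summing \eqref{montel} over the chosen points and undoing the scaling, we get
\[
\frac N2\le C\varepsilon N+C_\varepsilon'\,\hbar^n\int_M|Y(p,p)|^2\,d\mu=C\varepsilon N+C_\varepsilon'\,\hbar^nN^2\|y\|_{L^2}^2 ,
\]
where $C$ depends on neither $\varepsilon$ nor $\nu$. Fix $\varepsilon=1/(4C)$. Since $\hbar^nN$ is bounded, $\|y\|_{L^2}$ is bounded below by a positive constant. This contradicts Step 1.
\end{proof}

\end{document}
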